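\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Iterated Least Squares Is an Efficient Multivariate Robbins--Monro Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To find the zero of an unknown map $M:\R^d\to\R^d$ from noisy observations, one can fit an affine map to the data by least squares and take the next observation at the zero of the fit. We prove that this rule converges almost surely and is asymptotically efficient in every dimension, with no step size, no prior bound on the Jacobian, no truncation and no extra observations. With one fixed weight function, the result covers every strongly monotone map of linear growth that is smooth at its zero, provided the errors have $2+\epsilon$ moments and a regular law. We obtain a Gaussian approximation of the design points, a law of the iterated logarithm, the optimal logarithmic cost, and a central limit theorem for the fitted Jacobian. For linear regression it follows that the Anderson--Taylor conjecture, which Lai and Robbins disproved for truncated inputs, is true for untruncated inputs.
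\end{abstract}

\section{Introduction}

Stochastic approximation began with the root-finding problem of Robbins and Monro (1951), which Blum (1954) extended to several dimensions. An experimenter chooses inputs $x_1,x_2,\ldots\in\R^d$ sequentially and observes
\begin{equation}\label{model}
y_n=M(x_n)+\varepsilon_n\in\R^d .
\end{equation}
The map $M$ is unknown and has a zero $\theta$. One aim is to estimate $\theta$. In control problems a second aim is to keep the cost $\sum_{i\le n}|M(x_i)|^2$ small. Let $A$ be the Jacobian of $M$ at $\theta$, let $\Sigma$ be the error covariance there, and put
$$\Gamma=A^{-1}\Sigma(A^{-1})\T .$$
The best Robbins--Monro recursion is $x_{n+1}=x_n-A^{-1}y_n/n$. Under standard conditions it satisfies
\begin{equation}\label{efficient}
\sqrt n(x_n-\theta)\overset d\to N(0,\Gamma),\qquad
\sum_{i\le n}|M(x_i)|^2\sim(\tr\Sigma)\log n\quad a.s.
\end{equation}
We call a procedure \emph{efficient} if it achieves (\ref{efficient}) without knowing $A$.

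The iterated least squares rule is defined as follows. Fix $\beta\in[0,1]$, and put $w(x)=(1+|x|^2)^{-\beta}$ and $w_i=w(x_i)$. Start from any nonrandom points $x_1,\ldots,x_{n_0}$ that do not lie in an affine hyperplane. For $n\ge n_0$ let
\begin{equation}\label{rule}
(\hat a_n,\hat A_n)=\arg\min_{a,D}\sum_{i\le n}w_i|y_i-a-Dx_i|^2,\qquad
x_{n+1}=-\hat A_n^{-1}\hat a_n ,
\end{equation}
where the minimum is over all vectors $a$ and all $d\times d$ matrices $D$. The choice $\beta=0$ is ordinary least squares. The choice $\beta=1$ works for every model considered in this paper.

Anderson and Taylor (1976) studied iterated least squares for linear $M$ and $d=1$. Their simulations led them to conjecture that it converges almost surely and has the optimal asymptotic variance. They left the consistency of the individual coefficients undecided. Lai and Robbins (1982) disproved the conjecture for inputs truncated to a known interval: with positive probability the fitted slope has the wrong sign and the inputs stick at an endpoint. Lai and Robbins (1979, 1981) also developed an efficient scheme for nonlinear $M$ and $d=1$. It uses the least squares slope, but the sign of the slope must be known and the estimate is truncated away from zero.

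In several dimensions, efficient estimation has been reached by other means. Ruppert (1985) and Wei (1987) estimate the Jacobian from observations at deliberately perturbed inputs, as Venter (1967) did for $d=1$, and Wei's procedure is also efficient for control. Stochastic Newton methods use Hessian estimates supplied by the structure of the model; see Boyer and Godichon-Baggioni (2020). The averaging method of Polyak and Juditsky (1992) attains the covariance $\Gamma$, but its inputs converge more slowly and its cost grows like a power of $n$. Yu, Banerjee and Ritov (2025) give another approach for $d=1$. The closest work on removing safeguards from a least squares rule is Liu (2026), who proves stability, optimality and consistency of the self-tuning regulator with unknown input gain. There the plant is linear, so the fitted model is correctly specified. To our knowledge, it has remained open whether the least squares approach of Lai and Robbins extends to nonlinear regression in dimension $d\ge2$, and whether it needs prior information on the slope at all.

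This paper answers both questions by proving that (\ref{rule}) is efficient as it stands. There are two difficulties. First, an efficient design carries information of order only $\log n$ about $A$, which is exactly where the consistency theorem of Lai and Wei (1982) stops applying. Second, $\hat A_n$ can come arbitrarily close to singularity. The rule then samples far from $\theta$, where the affine model is wrong, and about $\log n$ such samples would be enough to bias $\hat A_n$. We show that the leverage of the next input obeys an exact recursion driven by the responses alone. A discrete local time estimate for this recursion shows that the distant samples are too rare to matter. The error $x_{n+1}-\theta$ can then be approximated by a martingale, and the martingale by a Brownian motion.

Section \ref{nonlinear} states the main theorems and derives their consequences. Section \ref{linear} treats linear regression, where less is required of the errors. Section \ref{remarks} describes what is not covered. The main theorems are proved in the Appendix.

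Throughout, $\{\F_n\}$ is a filtration to which $\{\varepsilon_n\}$ is adapted, so that $x_n$ is $\F_{n-1}$-measurable. We write $\E_n$ and $\pr_n$ for conditional expectation and probability given $\F_n$. They are computed from regular conditional laws, and no unconditional integrability is needed. The norm $|\cdot|$ is Euclidean for vectors and Frobenius for matrices. Both $u_n=O(v_n)$ and $u_n\lesssim v_n$ mean that, almost surely, $|u_n|\le Cv_n$ for all large $n$ under consideration, where $C$ is finite and may be random.

\section{Nonlinear regression case}\label{nonlinear}

Let $M$ be Borel measurable. We use the following conditions, in which $C_0\ge1$, $\mu>0$, $0<\alpha\le1$ and $p>2$ are constants.

\begin{description}
\item[\rm (A1)] There is a matrix $L$ such that, for all $x$,
\begin{gather*}
\langle M(x),L(x-\theta)\rangle\ge\tfrac12|L(x-\theta)|^2+\mu|x-\theta|^2,\\
|M(x)-L(x-\theta)|\le C_0(1+|x|^{\beta}).
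\end{gather*}
\item[\rm (A2)] $M(x)=A(x-\theta)+O(|x-\theta|^{1+\alpha})$ as $x\to\theta$.
\item[\rm (A3)] $\E_{n-1}\varepsilon_n=0$, $\E_{n-1}|\sqrt{w_n}\,\varepsilon_n|^p\le C_0$ and $\E_{n-1}\varepsilon_n\varepsilon_n\T=\Sigma(x_n)$. Here $\Sigma(x)=\Sigma+O(|x-\theta|^\alpha)$ as $x\to\theta$, and $\Sigma$ is positive definite.
\item[\rm (A4)] Almost surely, for all unit vectors $e$, all $t\in\R$ and all $0<\delta\le\delta'\le1$,
$$\frac{\pr_{n-1}(|e\T\varepsilon_n-t|\le\delta)}{\delta}\le C_0\,
\frac{\pr_{n-1}(|e\T\varepsilon_n-t|\le\delta')}{\delta'} .$$
\end{description}
Conditions (A1) and (A2) imply that $L$ and $A$ are invertible and that $|M(x)|\le C|x-\theta|$ for all $x$. The rule uses neither $L$ nor any of the constants.

\begin{rem}\rm
For $\beta=1$, (A1) says that $M$ has at most linear growth and that $\langle M(x),Q(x-\theta)\rangle\ge|x-\theta|^2$ for some unknown matrix $Q$. Indeed, one can take $L=tQ$ with $t$ small. This includes every strongly monotone map of linear growth, whether or not it is a gradient, and its product with any invertible matrix. Condition (A3) then allows errors whose size grows linearly in $|x_n|$. For $\beta=0$, (A1) includes $M(x)=\lambda x+F(x)$ with $\lambda>0$ and $F$ bounded and monotone. An example is the gradient of a ridge-penalized convex Lipschitz risk.
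\end{rem}

\begin{rem}\rm
Condition (A4) holds for i.i.d.\ errors with a log-concave density, such as normal errors or errors uniform on a convex body. In that case $e\T\varepsilon_n$ has a log-concave density $h$. Each set $\{h\ge h(s)/2\}$ is an interval containing $s$, and its length is bounded below uniformly in $s$ and $e$, which gives (A4). The condition is preserved by translating and mixing laws. It therefore also holds when such an error is added to any conditionally independent term. Taking $\delta'=1$ in (A4) gives
\begin{equation}\label{smallball}
\pr_{n-1}(|e\T\varepsilon_n-t|\le\delta)\le C_0\delta,\qquad\delta>0 .
\end{equation}
\end{rem}

The first theorem gives consistency and the cost.

\begin{thm}\label{th1}
Assume (A1)--(A4). Then, almost surely, $\hat A_n$ is invertible for every $n\ge n_0$,
\begin{equation}\label{rates}
x_n-\theta=O\Big(\sqrt{\frac{\log\log n}{n}}\Big),\qquad
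\hat A_n-A=O\Big(\sqrt{\frac{\log\log n}{\log n}}\Big),
\end{equation}
and
\begin{equation}\label{cost}
\frac1{\log n}\sum_{i\le n}(x_i-\theta)(x_i-\theta)\T\to\Gamma,\qquad
\frac1{\log n}\sum_{i\le n}|M(x_i)|^2\to\tr\Sigma .
\end{equation}
\end{thm}

The second theorem gives the martingale and Gaussian approximations.

\begin{thm}\label{th2}
Assume (A1)--(A4). Then
\begin{equation}\label{repr}
x_{n+1}-\theta=-\frac1nA^{-1}\sum_{i\le n}\varepsilon_i+O\Big(\frac{\log\log n}{\sqrt{n\log n}}\Big)\quad a.s.
\end{equation}
For each $u\in\R^d$ there is, on an enlarged probability space, a standard Brownian motion $B$ such that
\begin{equation}\label{gauss}
u\T(x_{n+1}-\theta)=\sqrt{u\T\Gamma u}\;\frac{B(n)}n+O\Big(\frac{\log\log n}{\sqrt{n\log n}}\Big)\quad a.s.
\end{equation}
\end{thm}

In the corollaries of this section we assume (A1)--(A4). The first is the law of the iterated logarithm.

\begin{cor}\label{cor1}
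For each $u\in\R^d$,
$$\limsup_{n\to\infty}\frac{\sqrt n\,u\T(x_n-\theta)}{\sqrt{2\log\log n}}=\sqrt{u\T\Gamma u}\quad a.s.$$
\end{cor}

{\it Proof.} Apply the law of the iterated logarithm to $B$ in (\ref{gauss}). $\Box$

\medskip
The next corollary completes the proof of efficiency. It also gives confidence ellipsoids that depend only on the inputs.

\begin{cor}\label{cor2}
The processes $n^{-1/2}[nt](x_{[nt]+1}-\theta)$, $t\ge0$, converge weakly in $D[0,\infty)$ to a Brownian motion with covariance $\Gamma$. In particular $\sqrt n(x_n-\theta)\overset d\to N(0,\Gamma)$. If $H_n=\sum_{i\le n}(x_i-x_n)(x_i-x_n)\T$, then
$$n\log n\,(x_n-\theta)\T H_n^{-1}(x_n-\theta)\overset d\to\chi^2_d .$$
\end{cor}

{\it Proof.} By (\ref{repr}), the process differs from $-n^{-1/2}A^{-1}\sum_{i\le[nt]}\varepsilon_i$ by $o(1)$ a.s., uniformly on compact intervals. Since $x_n\to\theta$, the conditional covariances of the errors tend to $\Sigma$ and their conditional $p$-th moments are a.s.\ bounded. The martingale functional central limit theorem therefore applies. Finally, (\ref{rates}) and (\ref{cost}) give $H_n/\log n\to\Gamma$ a.s. $\Box$

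\medskip
The fitted Jacobian is also asymptotically normal.

\begin{cor}\label{cor3}
$\sqrt{\log n}\;\mathrm{vec}(\hat A_n-A)\overset d\to N(0,\Gamma^{-1}\otimes\Sigma)$.
\end{cor}

{\it Proof.} Put $z_i=x_i-\theta$ and $f_i=M(x_i)-Az_i$. Let $\bar z_n$ be the weighted mean of $z_1,\ldots,z_n$, and let $J_n=\sum_{i\le n}w_i(z_i-\bar z_n)(z_i-\bar z_n)\T$. By Theorem \ref{th1}, $J_n/\log n\to w(\theta)\Gamma$. The normal equations give
$$(\hat A_n-A)J_n=\sum_{i\le n}w_i(\varepsilon_i+f_i)(z_i-\bar z_n)\T
=\sum_{i\le n}w_i\varepsilon_iz_i\T+O(\log\log n).$$
Here we used (A2), (\ref{rates}) and $\sum_{i\le n}w_i\varepsilon_i=O(\sqrt{n\log\log n})$; see (T5) in the Appendix. After vectorization, the last sum is a martingale whose conditional covariances add up to
$$\sum_{i\le n}w_i^2z_iz_i\T\otimes\Sigma(x_i)=\big(w(\theta)^2\,\Gamma\otimes\Sigma+o(1)\big)\log n .$$
The conditional Lyapunov condition holds because $\sum|z_i|^p<\infty$ a.s. The martingale central limit theorem gives the result. $\Box$

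\section{Linear regression case}\label{linear}

When $M$ is affine, distant inputs cause no bias. Neither the weights nor (A4) are then needed.

\begin{thm}\label{th3}
Let $M(x)=a+Ax$ with $A$ invertible, and let $\beta=0$. Assume (A3), and assume that the conditional law of each $\varepsilon_n$ given $\F_{n-1}$ a.s.\ gives mass zero to every affine hyperplane. Then all conclusions of Theorems \ref{th1} and \ref{th2} and of Corollaries \ref{cor1}--\ref{cor3} hold.
\end{thm}

The hyperplane condition is used only to make $\hat A_n$ invertible. For $d=1$ the theorem answers the questions of Anderson and Taylor (1976) for untruncated inputs.

\begin{cor}\label{cor4}
Let $d=1$, $A\ne0$ and $y_n=a+Ax_n+\varepsilon_n$. Suppose the errors are i.i.d.\ and atomless, with mean zero, variance $\sigma^2$ and a finite moment of some order $p>2$. Use (\ref{rule}) with $\beta=0$, starting from any $x_1\ne x_2$. Then $x_n\to\theta$, $\hat a_n\to a$ and $\hat A_n\to A$ almost surely. Moreover
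$$\sqrt n(x_n-\theta)\overset d\to N(0,\sigma^2/A^2),\qquad
\sqrt{\log n}\,(\hat a_n-a,\hat A_n-A)\overset d\to(-\theta\xi,\xi),$$
where $\xi$ has the law $N(0,A^2)$.
\end{cor}

{\it Proof.} Combine Theorem \ref{th3} with the identity $\hat a_n-a=-(\hat A_n-A)\theta-\hat A_n(x_{n+1}-\theta)$. $\Box$

\begin{rem}\rm
The failure found by Lai and Robbins (1982) is thus caused by the truncation. An input held at an endpoint stops producing information about the slope. A free input keeps moving until the wrong sign is corrected.
\end{rem}

\section{Concluding remarks}\label{remarks}

Our results are almost sure and distributional. They give no bound on the expected cost, which can be infinite. For example, with $d=1$, $n_0=2$ and normal errors, $x_3$ is a ratio of normal variables. The remainder in (\ref{repr}) is smaller than the leading term only by a logarithmic factor, so we make no claim about small samples.

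Condition (A1) excludes bounded regression functions, such as those of quantile estimation. Condition (A4) excludes discrete errors. One can enforce (A4) by adding independent $N(0,s^2I)$ noise to each response, at the price of replacing $\Sigma$ by $\Sigma+s^2I$. We do not know whether the hyperplane condition of Theorem \ref{th3} suffices for nonlinear $M$.

\appendix
\section{Proofs of the main results}

We may assume $2<p\le4$. After a translation we may also assume $\theta=0$. Put
$$g(x)=M(x)-Lx,\qquad f(x)=M(x)-Ax,\qquad w_*=w(0).$$
The translated weight $w$ is Lipschitz, $c/(1+|x|^2)\le w(x)\le1$, and $w|g|^2$ is bounded. Nothing else about $w$ is used. Lemmas \ref{alg}, \ref{coarse} and \ref{consist} use only (A1)--(A3) and the hyperplane condition, which follows from (\ref{smallball}) when (A4) holds. Lemmas \ref{local} and \ref{rare} use (A4) as well.

We need five standard facts. All sequences in them are adapted, and all conclusions hold almost surely.

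\begin{description}
\item[\rm (T1)] Let $\E_{n-1}\xi_n=0$, $1<q\le2$ and $Q_n=1+\sum_{i\le n}\E_{i-1}|\xi_i|^q$. Then $\sum_{i\le n}\xi_i=O(Q_n^\gamma)$ for every $\gamma>1/q$. This is Chow's convergence theorem with Kronecker's lemma; see Hall and Heyde (1980, Chapter 2).
\item[\rm (T2)] If the $\xi_n$ are nonnegative and uniformly bounded, then $\sum\xi_n<\infty$ if and only if $\sum\E_{n-1}\xi_n<\infty$. This is L\'evy's conditional Borel--Cantelli lemma; see the same chapter.
\item[\rm (T3)] Let $Z_n,b_n,c_n\ge0$, $\E_nZ_{n+1}\le Z_n+b_n-c_n$ and $\sum b_n<\infty$. Then $\sum c_n<\infty$ (Robbins and Siegmund (1971)).
\item[\rm (T4)] Let $\xi_n$ be real, with $\E_{n-1}\xi_n=0$ and $\E_{n-1}|\xi_n|^p\le C$. Let $z_n$ be predictable vectors and $H=I+\sum_{i\le n}z_iz_i\T$. Then $|H^{-1/2}\sum_{i\le n}z_i\xi_i|^2=O(1+\log\tr H)$ (Lai and Wei (1982, Lemma 1)).
\item[\rm (T5)] For $\xi_n$ as in (T4), there are a Brownian motion $B$ and times $\tau_n$, on an enlarged space, such that for every $\gamma>2/p$
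$$\sum_{i\le n}\xi_i=B(\tau_n),\qquad \tau_n=\sum_{i\le n}\E_{i-1}\xi_i^2+O(n^\gamma).$$
This is the Skorokhod embedding (Hall and Heyde (1980, Theorem A.1)), with (T1) applied to the increments of $\tau_n$. In particular $\sum_{i\le n}\xi_i=O(\sqrt{n\log\log n})$.
\end{description}

Let $\phi_i=(1,x_i\T)\T$ and $\Theta_n=(\hat a_n,\hat A_n)$, and put
$$V_n=\sum_{i\le n}w_i\phi_i\phi_i\T,\quad N_n=\sum_{i\le n}w_i,\quad
s_n=\sum_{i\le n}w_iy_i,\quad G_n=\Theta_nV_n\Theta_n\T .$$
The normal equations are $\Theta_nV_n=\sum_{i\le n}w_iy_i\phi_i\T$, and the rule says that $\Theta_{n-1}\phi_n=0$. For $n>n_0$ define the $\F_{n-1}$-measurable quantities
$$r_n=\frac1{\phi_n\T V_{n-1}^{-1}\phi_n},\quad R_n=r_n+w_n,\quad
k_n=\frac{w_n}{R_n},\quad m_n=G_{n-1}^{-1}s_{n-1}.$$
Then $k_n=w_n\phi_n\T V_n^{-1}\phi_n$ is the leverage of the $n$-th input. Set $k_n=1$ for $n\le n_0$. Finally, put
$$U_n=w_nm_n\T y_n,\qquad v_n=w_n^2y_n\T G_{n-1}^{-1}y_n,\qquad
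W_n(D)=\sum_{i\le n}w_i|\Theta_n\phi_i-Dx_i|^2 ,$$
where $D$ is any $d\times d$ matrix.

\begin{lem}\label{alg}
Almost surely $\hat A_n$, and hence $G_n$, is invertible for all $n\ge n_0$. For $n>n_0$,
\begin{gather}
G_n=G_{n-1}+k_nw_ny_ny_n\T,\label{G}\\
r_n=N_{n-1}-m_n\T G_{n-1}m_n=\sum_{i<n}w_i(1-m_n\T\Theta_{n-1}\phi_i)^2,\label{r}\\
r_{n+1}=\frac{(R_n-U_n)^2}{R_n+v_n},\label{rec}\\
W_n(D)-W_{n-1}(D)=w_n|y_n-Dx_n|^2-w_n(1-k_n)|y_n|^2,\label{W}\\
|Dx_n|^2\le W_{n-1}(D)/r_n.\label{CS}
\end{gather}
\end{lem}

{\it Proof.} We can write $\hat A_{n_0}=\sum_{i\le n_0}y_ic_i\T$ with nonrandom vectors $c_i$. So $\det\hat A_{n_0}$ is a polynomial that is affine in each $y_i$ separately. It equals $1$ when $y_i=x_i$ for all $i$. Conditioning successively and using the hyperplane condition, we see that it is a.s.\ nonzero.

Suppose $\hat A_{n-1}$ is invertible. Write $\Theta,V,G$ for the values at time $n-1$, and omit the index $n$ elsewhere. Since $\Theta\phi=0$, the normal equations give
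\begin{equation}\label{update}
\Theta_n=\Theta+wy\phi\T V_n^{-1}.
\end{equation}
Expanding $\Theta_nV_n\Theta_n\T$ gives (\ref{G}).

The unit vector $\sqrt r\,V^{-1/2}\phi$ spans the orthogonal complement of the range of $V^{1/2}\Theta\T$. Adding the two orthogonal projections gives
$$V=V\Theta\T G^{-1}\Theta V+r\phi\phi\T .$$
Let $e_0$ be the first coordinate vector of $\R^{d+1}$. Then $\Theta Ve_0=s_{n-1}$, so the upper left entry of this identity is the first equality in (\ref{r}). Applying the identity to $e_0$ gives
$$\psi:=e_0-\Theta\T m=rV^{-1}\phi .$$
Thus $\psi\T V\psi=r$, which is the second equality in (\ref{r}). Also $V_n^{-1}\phi=\psi/R$, so (\ref{update}) yields
$$\hat A_n=(I-kym\T)\hat A_{n-1},\qquad \det\hat A_n=(1-U/R)\det\hat A_{n-1}.$$
If $m=0$ then $U=0$. Otherwise $U\ne R$ a.s.\ by the hyperplane condition. This proves invertibility by induction.

Let $S$ be the square matrix obtained by placing the row $\psi\T$ above $\Theta$. Row operations give $\det S=\det\hat A_{n-1}$. Since $\Theta V\psi=0$, we have $SVS\T=\mathrm{diag}(r,G)$. Hence
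$$r_n=(\det\hat A_{n-1})^2\det V_{n-1}/\det G_{n-1}.$$
Now $\det V_n/\det V_{n-1}=R/r$ and $\det G_n/\det G_{n-1}=1+v/R$, and (\ref{rec}) follows.

The residual sum of squares at time $n$ is $\sum_{i\le n}w_i|y_i|^2-\tr G_n$. By Pythagoras it also equals $\sum_{i\le n}w_i|y_i-Dx_i|^2-W_n(D)$. Taking differences and using (\ref{G}) gives (\ref{W}). Finally, with $\Delta=\Theta-(0,D)$ we have $Dx_n=-\Delta\phi$ and $W_{n-1}(D)=\tr\Delta V\Delta\T$. So (\ref{CS}) is the Cauchy--Schwarz inequality. $\Box$

\medskip
Next we derive preliminary bounds. The use of an identity like (\ref{W}), together with determinant bounds on leverages, goes back to Lai and Wei (1982). Put
$$K_n=\sum_{i\le n}k_i,\qquad E_n=\sum_{i\le n}w_i(1-k_i)|x_i|^2,\qquad \kappa_n=k_n-\frac{w_n}{N_n}.$$
By (\ref{r}), for $n>n_0$,
\begin{equation}\label{kappa}
\kappa_n=\frac{w_n\,m_n\T G_{n-1}m_n}{R_nN_n}\ge0 .
\end{equation}
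Let $\mathcal I=\{i:k_i\le1/2\}$. This is a predictable set of times.

\begin{lem}\label{coarse}
The following hold almost surely.
\begin{description}
\item[\rm (a)] $N_n\sim w_*n$, $K_n\sim\log n$ and $\sum_{i\le n}\kappa_i=O(\log\log n)$. Only $O(\log\log n)$ times $i\le n$ lie outside $\mathcal I$.
\item[\rm (b)] $W_n(L)+E_n=O(\log n)$ and $|x_n|^2\lesssim(\log n)/r_n$.
\item[\rm (c)] $\sum_{i\le n}k_iw_i\varepsilon_i\varepsilon_i\T=(w_*\Sigma+o(1))\log n$ and $\lambda_{\min}(G_n)\gtrsim\log n$.
\item[\rm (d)] $|m_n|^2\lesssim n/\log n$. For each fixed $\eta>0$, also $|m_n|^2\gtrsim n/\log n$ at the times when $r_n\le n^{1-\eta}$.
\end{description}
\end{lem}

{\it Proof.} Omitting the index $n$ and the argument $x_n$, the right side of (\ref{W}) with $D=L$ is
$$wk(|g|^2+|\varepsilon|^2)-w(1-k)(|M|^2-|g|^2)+2w\langle\varepsilon,\,kg-(1-k)Lx\rangle .$$
The first terms sum to $O(K_n)$, by (T1) with $q=p/2$. By (A1), $|M|^2-|g|^2\ge2\mu|x|^2$. The last term is a martingale difference with conditional variance at most $C(k+w(1-k)|x|^2)$. Hence
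$$W_n(L)+2\mu E_n\le O(K_n)+O\big((K_n+E_n)^{3/4}\big),$$
and so
\begin{equation}\label{WK}
W_n(L)+E_n=O(K_n).
\end{equation}

Fix $\delta>0$. Call a time $i>n_0$ \emph{far} if $|x_i|>\delta$, and \emph{near} otherwise. Fix $n$ and put $\lambda=1/K_n$. By (\ref{CS}) and (\ref{WK}), $\lambda r_i|\phi_i|^2\le C$ for all far $i\le n$, where $C$ does not depend on $i$ or $n$. Write $P_i=V_i^{-1}$, so that $P_i=P_{i-1}-k_ir_iP_{i-1}\phi_i\phi_i\T P_{i-1}$. Then
\begin{align*}
\frac{\det(P_i+\lambda I)}{\det(P_{i-1}+\lambda I)}
&=1-k_ir_i\,\phi_i\T P_{i-1}(P_{i-1}+\lambda I)^{-1}P_{i-1}\phi_i\\
&\le1-k_ir_i\frac{(\phi_i\T P_{i-1}\phi_i)^2}{\phi_i\T(P_{i-1}+\lambda I)\phi_i}
=1-\frac{k_i}{1+\lambda r_i|\phi_i|^2},
\end{align*}
by the Cauchy--Schwarz inequality. Multiply over $n_0<i\le n$ and use $\det(P_n+\lambda I)\ge\lambda^{d+1}$. This gives
\begin{equation}\label{far}
\sum_{i\le n,\ i\text{ far}}k_i\lesssim\log\det(I+K_nP_{n_0})\lesssim\log K_n .
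\end{equation}

Let $V_i^\circ$ be $V_i$ with the far terms removed. For near $i$,
$$k_i\le w_i\phi_i\T(V_i^\circ)^{-1}\phi_i=1-\frac{\det V_{i-1}^\circ}{\det V_i^\circ}
\le\log\frac{\det V_i^\circ}{\det V^\circ_{i-1}} .$$
The first diagonal entry of $V_n^\circ$ is at most $N_n$. The others are at most $C+E_n+\delta^2K_n=O(K_n)$. Hadamard's inequality and (\ref{far}) give $K_n\le\log N_n+O(\log K_n)$. Since $N_n\le n$, it follows that
$$K_n=O(\log n),\qquad K_n\le\log N_n+O(\log\log n).$$
Together with (\ref{WK}) and (\ref{CS}), this proves (b).

At far times $w_i|x_i|^2$ is bounded below. So the number of far times up to $n$ is $O(K_n+E_n)=O(\log n)$. As $\delta$ is arbitrary, $N_n\sim w_*n$. Therefore $\sum_{i\le n}w_i/N_i=\log N_n+O(1)$, which gives $0\le\sum_{i\le n}\kappa_i=O(\log\log n)$ and $K_n\sim\log n$. For large $i\notin\mathcal I$ we have $\kappa_i\ge1/4$. This proves (a).

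The matrices $w_i\Sigma(x_i)$ are bounded, and (\ref{far}) holds for every $\delta$. Hence $\sum_{i\le n}k_iw_i\Sigma(x_i)=(w_*\Sigma+o(1))\log n$, and (T1) gives the first part of (c). If $\delta$ is small, then at near times $\E_{i-1}w_iy_iy_i\T\succeq cI$ and $\E_{i-1}|y_i|^p\le C$. By (\ref{G}), (\ref{far}) and (T1),
$$G_n\succeq\sum_{i\le n,\ i\text{ near}}k_iw_iy_iy_i\T\succeq(c-o(1))(\log n)I .$$
This proves (c).

The upper bound in (d) follows from (c) and $m_n\T G_{n-1}m_n\le n$. For the lower bound, (b) gives
$$\sum_{i<n,\ i\in\mathcal I}w_i|\Theta_{n-1}\phi_i|^2\le2W_{n-1}(L)+4|L|^2E_n=O(\log n).$$
By Minkowski's inequality and the second equality in (\ref{r}),
$$\Big(\sum_{i<n,\ i\in\mathcal I}w_i\Big)^{1/2}\le\sqrt{r_n}+|m_n|\,O(\sqrt{\log n}).$$
The left side is asymptotic to $\sqrt{w_*n}$, and (d) follows. $\Box$

\medskip
By Lemma \ref{coarse}(b), a distant input requires a small value of $r_n$. The next lemma limits how often $r_n$ is small. Its proof is a discrete version of the bound on local time given by Tanaka's formula. Fix $\eta\in(0,1/4)$ such that
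\begin{equation}\label{eta}
(1-\eta)(p-1)>p/2 .
\end{equation}

\begin{lem}\label{local}
Under (A1)--(A4),
$$\sum_n(\log n)^{-3/4}\,r_n^{-1/2}\,1\{n^{\eta/4}\le r_n\le n^{\eta/2}\}<\infty\quad a.s.$$
\end{lem}

{\it Proof.} Let $\zeta_n=\sqrt{r_n/N_{n-1}}\in(0,1]$ and $D_n=\E_{n-1}\zeta_{n+1}-\zeta_n$. By (\ref{rec}),
$$\frac{|R_n-U_n|}{\sqrt{R_nN_n}}=\zeta_{n+1}\sqrt{1+v_n/R_n}\le\zeta_{n+1}+\frac{v_n}{2R_n}.$$
Lemma \ref{coarse}(c) gives $\E_{n-1}v_n/R_n\lesssim k_n(1+w_n|x_n|^2)/\log n$. Thus
\begin{equation}\label{drift}
D_n\ge\frac{\E_{n-1}|R_n-U_n|}{\sqrt{R_nN_n}}-\zeta_n-O\Big(\frac{k_n(1+w_n|x_n|^2)}{\log n}\Big).
\end{equation}

We first bound the negative part $D_n^-$. We have $\E_{n-1}|R_n-U_n|\ge R_n-w_n|m_n||M(x_n)|$ and $\sqrt{R_n/N_n}\ge\zeta_n$. By (\ref{kappa}) and Lemma \ref{coarse}(c),
$$\frac{w_n|m_n||M(x_n)|}{\sqrt{R_nN_n}}\lesssim\Big(\kappa_n\frac{w_n|x_n|^2}{\log n}\Big)^{1/2}
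\le\kappa_n+\frac{w_n|x_n|^2}{\log n}.$$
So for $n\in\mathcal I$,
$$D_n^-\lesssim\kappa_n+\frac{k_n+w_n(1-k_n)|x_n|^2}{\log n}.$$
For large $n\notin\mathcal I$ the same bound holds, because $D_n^-\le1\le4\kappa_n$. Lemma \ref{coarse} and summation by parts give $\sum_{i\le n}D_i^-=O(\log\log n)$. A second summation by parts gives $\sum D_n^-(\log n)^{-1/4}<\infty$.

The variables $Z_n=(1-\zeta_n)(\log n)^{-1/4}$ are nonnegative and $\F_{n-1}$-measurable. They satisfy $\E_{n-1}Z_{n+1}\le Z_n-D_n(\log n)^{-1/4}$. By (T3),
\begin{equation}\label{plus}
\sum_nD_n^+(\log n)^{-1/4}<\infty .
\end{equation}

Now consider the times with $n^{\eta/4}\le r_n\le n^{\eta/2}$. Along them $x_n\to0$ by Lemma \ref{coarse}(b), so $w_n\to w_*$. By (\ref{smallball}) and Lemma \ref{coarse}(d),
$$\E_{n-1}|R_n-U_n|\ge\frac{w_n|m_n|}{4C_0}\gtrsim\sqrt{n/\log n}.$$
The first term in (\ref{drift}) is therefore $\gtrsim(r_n\log n)^{-1/2}$. The other two terms are $O(\sqrt{r_n/n})$ and $O(1/(r_n\log n))$, and both are of smaller order. Hence $D_n\gtrsim(r_n\log n)^{-1/2}$ at these times, and (\ref{plus}) proves the lemma. $\Box$

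\medskip
The range of $r_n$ in Lemma \ref{local} contains about $\log n$ dyadic scales. Condition (A4) lets us compare a jump to a very small value with a jump to each of these scales. This gains a factor $\log n$, which is enough to make the nonlinearity negligible.

\begin{lem}\label{rare}
Under (A1)--(A4),
\begin{equation}\label{misfit}
\sum_{i\le n}w_i|f(x_i)|^2=o(\log n)\quad a.s.
\end{equation}
\end{lem}

{\it Proof.} Call $n$ \emph{regular} if $r_n\ge1$. There are infinitely many regular times. Otherwise $k_n\ge w_n/2$ for all large $n$, which contradicts Lemma \ref{coarse}(a). At regular times, Lemma \ref{coarse}(b) gives
\begin{equation}\label{regular}
|x_n|^2\lesssim\log n,\qquad w_n\gtrsim\frac1{\log n},\qquad\frac1{R_n}=\frac{k_n}{w_n}\lesssim k_n\log n .
\end{equation}
Since $K_n=O(\log n)$, we also have
\begin{equation}\label{summable}
\sum_nk_nn^{-\gamma}(\log n)^c<\infty\qquad\text{for all }\gamma>0,\ c\in\R .
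\end{equation}

Put $\rho_n=\max(R_n,n^\eta)$. At regular times,
$$\pr_{n-1}(w_n|\varepsilon_n|^2>\rho_n)\le C_0\rho_n^{-p/2}\lesssim k_nn^{-\eta(p/2-1)}\log n .$$
By (\ref{summable}) and (T2), $w_n|\varepsilon_n|^2\le\rho_n$ at all large regular times. Lemma \ref{coarse}(c) then gives $v_n\lesssim1+\rho_n/\log n$, so $v_n\le\rho_n$ eventually. Put $T_n=|R_n-U_n|/\sqrt{R_n}$. By (\ref{rec}), at all large regular times,
\begin{equation}\label{sandwich}
\frac{(R_n-U_n)^2}{2\rho_n}\le r_{n+1}\le T_n^2 .
\end{equation}
The left side equals $T_n^2/2$ when $R_n>n^\eta$. We divide the regular times into three predictable classes.

\smallskip
\emph{Class 1: $R_n\le n^\eta$.} Here (\ref{regular}) gives $1\lesssim k_nn^\eta\log n$. By (\ref{smallball}) and Lemma \ref{coarse}(d),
$$\pr_{n-1}\big(|R_n-U_n|\le n^{\eta/2}\log n\big)\lesssim\frac{n^{\eta/2}\log n}{w_n|m_n|}
\lesssim k_nn^{(3\eta-1)/2}(\log n)^{7/2}.$$
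This is summable by (\ref{summable}). By (T2) and (\ref{sandwich}), $r_{n+1}\ge\frac12(\log n)^2$ at all large times of this class.

\smallskip
\emph{Class 2: $R_n>n^{1-\eta}$.} Here
$$\pr_{n-1}\big(\sqrt{w_n}|\varepsilon_n|>R_n/\sqrt n\big)\le C_0n^{p/2}R_n^{-p}
\lesssim k_nn^{p/2-(1-\eta)(p-1)}\log n .$$
This is summable by (\ref{eta}) and (\ref{summable}). By (T2) and Lemma \ref{coarse}(d), at large times of this class,
$$|U_n|\lesssim\sqrt{\frac n{\log n}}\Big(\frac{R_n}{\sqrt n}+\sqrt{\log n}\Big)=o(R_n).$$
So again $r_{n+1}\ge\frac12(\log n)^2$ eventually.

\smallskip
\emph{Class 3: $n^\eta<R_n\le n^{1-\eta}$.} Let $\sum'$ denote summation over this class. Put $t_-=2n^{\eta/8}$ and $t_+=n^{\eta/4}$. If $n$ is large and $t_-<T_n\le t_+$, then (\ref{sandwich}) gives
$$(n+1)^{\eta/4}\le r_{n+1}\le(n+1)^{\eta/2},\qquad T_n^{-1}\le r_{n+1}^{-1/2}.$$
Lemma \ref{local} and (T2) therefore imply
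\begin{equation}\label{scales}
{\sum}'(\log n)^{-3/4}\,\E_{n-1}\big[T_n^{-1}1\{t_-<T_n\le t_+\}\big]<\infty .
\end{equation}
Let $\Phi_n(t)=\pr_{n-1}(T_n\le t)$ and $\pi_n=\Phi_n(t_-)/t_-$. The event $\{T_n\le t\}$ says that $m_n\T\varepsilon_n/|m_n|$ lies within $t\sqrt{R_n}/(w_n|m_n|)$ of an $\F_{n-1}$-measurable point that does not depend on $t$. For $t\le t_+$ this radius is $O(n^{-\eta/4}(\log n)^{3/2})$, hence at most $1$ for large $n$. So (A4) gives
$$\Phi_n(t)\le C_0\pi_nt\quad(0<t\le t_-),\qquad \Phi_n(t)\ge\pi_nt/C_0\quad(t_-\le t\le t_+).$$
Integrating by parts, we find that the conditional expectation in (\ref{scales}) equals
$$\frac{\Phi_n(t_+)}{t_+}-\pi_n+\int_{t_-}^{t_+}\frac{\Phi_n(t)}{t^2}\,dt
\ge\pi_n\Big(\frac1{C_0}\log\frac{t_+}{t_-}-1\Big)\gtrsim\pi_n\log n .$$
Thus $\sum'\pi_n(\log n)^{1/4}<\infty$. It follows that
\begin{equation}\label{two}
{\sum}'\Phi_n\big((\log n)^{1/4}\big)<\infty,\qquad
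{\sum}'(\log n)^{-3/8}\Phi_n\big((\log n)^{5/8}\big)<\infty .
\end{equation}

\smallskip
We now combine the three classes. By (T2), (\ref{sandwich}) and the first series in (\ref{two}), every large regular time $n$ has $r_{n+1}\ge\frac12(\log n)^{1/2}\ge1$. Since there are infinitely many regular times, all large times are regular. Hence all large times lie in $\mathcal I$, and Lemma \ref{coarse}(b) gives
$$|x_{n+1}|^2\lesssim(\log n)^{1/2}.$$
Let $\mathcal E=\{n:r_{n+1}<\frac12(\log n)^{5/4}\}$. Every large $n\in\mathcal E$ belongs to Class 3 and has $T_n\le(\log n)^{5/8}$. By (T2) and the second series in (\ref{two}), $\sum_{n\in\mathcal E}(\log n)^{-3/8}<\infty$. So $\mathcal E$ has $O((\log n)^{3/8})$ elements up to $n$.

Since $|f(x)|\le C|x|$, the indices $i$ with $i-1\in\mathcal E$ contribute $O((\log n)^{7/8})$ to the sum in (\ref{misfit}). Along the other indices, $|x_i|^2\lesssim(\log i)^{-1/4}\to0$, so $|f(x_i)|=o(|x_i|)$. They contribute $O(1)+o(E_n)=o(\log n)$. $\Box$

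\begin{lem}\label{consist}
If (\ref{misfit}) holds, then $W_n(A)=O(\log\log n)$ and (\ref{rates}) holds.
\end{lem}

{\it Proof.} For $c\in\R$ and $b\in\R^d$ put
$$q_n(c,b)=\sum_{i\le n}w_i(c+b\T x_i)^2,\quad X_n=\sum_{i\le n}w_ix_ix_i\T,\quad
\sigma_n=\sum_{i\le n,\ i\in\mathcal I}w_ix_i .$$
Expand the squares with $i\in\mathcal I$, and use $(c+z)^2\ge z^2/2-c^2$ for the others. By Lemma \ref{coarse}(a), for large $n$ and all $(c,b)$,
\begin{equation}\label{form}
q_n(c,b)\ge\frac{w_*}2nc^2+\frac12b\T X_nb-\frac{4|\sigma_n|^2}{w_*n}|b|^2 .
\end{equation}
Also $q_n(c,b)\ge\lambda_{\min}(V_{n_0})|b|^2$. Therefore
\begin{equation}\label{Lambda}
\Lambda_n:=1+\sup_{(c,b)\ne0}\frac{nc^2+b\T(I+X_n)b}{q_n(c,b)}\lesssim1+\frac{|\sigma_n|^2}n .
\end{equation}

Consider $\sum_{i\le n}w_i(c+b\T x_i)\varepsilon_i$. By (T1) and Lemma \ref{coarse}(a), $\sum_{i\le n,\,i\notin\mathcal I}w_i|\varepsilon_i|^2=O(\log\log n)$. We bound the terms with $i\notin\mathcal I$ by the Cauchy--Schwarz inequality. For the terms with $i\in\mathcal I$, apply (T5) to the coefficient of $c$. Apply (T4) to the coefficient of $b$, with $z_i=\sqrt{w_i}x_i1\{i\in\mathcal I\}$, noting that $\sum_{i\le n}|z_i|^2\le2E_n=O(\log n)$. We obtain, uniformly in $(c,b)$,
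$$\Big|\sum_{i\le n}w_i(c+b\T x_i)\varepsilon_i\Big|^2\lesssim\Lambda_nq_n(c,b)\log\log n .$$
So the least squares fit of the errors has weighted squared norm $O(\Lambda_n\log\log n)$. Now $W_n(A)$ is the weighted squared norm of the least squares fit of $f(x_i)+\varepsilon_i$. Hence
\begin{equation}\label{WA}
W_n(A)\lesssim\sum_{i\le n}w_i|f(x_i)|^2+\Lambda_n\log\log n .
\end{equation}

Next, the right side of (\ref{W}) with $D=A$ is
$$wk|f+\varepsilon|^2-w(1-k)|Ax|^2-2w(1-k)\langle Ax,f+\varepsilon\rangle .$$
On summation, the terms containing $f$ contribute $o(\log n)$, by (\ref{misfit}), Lemma \ref{coarse} and the Cauchy--Schwarz inequality. The martingale term is $o(\log n)$ by (T1). Put $E_n^*=\sum_{i\le n}w_i(1-k_i)|Ax_i|^2$. Lemma \ref{coarse}(c) gives
\begin{equation}\label{energy}
W_n(A)+E_n^*=(w_*\tr\Sigma+o(1))\log n .
\end{equation}

Let $\ell_n=[n\exp(-\sqrt{\log n})]$, so that $\log\ell_n\sim\log n$. By Hardy's inequality,
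$$\sum_{j\le n}\frac{|\sigma_j|^2}{j^2}\le4\sum_{i\le n,\ i\in\mathcal I}w_i^2|x_i|^2=O(\log n).$$
Since $\sum_{\ell_n\le j\le n}1/j\ge\sqrt{\log n}$, some $j\in[\ell_n,n]$ has $|\sigma_j|^2/j\lesssim\sqrt{\log n}$. For this $j$, (\ref{misfit}), (\ref{Lambda}) and (\ref{WA}) give $W_j(A)=o(\log n)$. Compare (\ref{energy}) at $j$ and at $n$, and use $E_n^*\ge E_j^*$. This gives
\begin{equation}\label{Wsmall}
W_n(A)=o(\log n).
\end{equation}
Now (\ref{energy}) shows that $E_n^*-E^*_{\ell_n}=o(\log n)$. Splitting $\sigma_n$ at $\ell_n$ and using the Cauchy--Schwarz inequality, we get
$$|\sigma_n|^2\lesssim\ell_nE^*_{\ell_n}+n(E_n^*-E^*_{\ell_n})=o(n\log n).$$

For every unit vector $e$, Minkowski's inequality gives
\begin{equation}\label{compare}
\big|(e\T G_ne)^{1/2}-(e\T AX_nA\T e)^{1/2}\big|\le W_n(A)^{1/2}.
\end{equation}
By (\ref{Wsmall}) and Lemma \ref{coarse}(c), $\lambda_{\min}(X_n)\gtrsim\log n$. The negative term in (\ref{form}) can now be absorbed. We conclude that $\Lambda_n=O(1)$ and $q_n(c,b)\gtrsim nc^2+|b|^2\log n$. Applying the latter bound to the rows of $(\hat a_n,\hat A_n-A)$ gives
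\begin{equation}\label{final}
n|\hat a_n|^2+|\hat A_n-A|^2\log n\lesssim W_n(A).
\end{equation}
By (\ref{Wsmall}), $\hat A_n\to A$ and $x_{n+1}=-\hat A_n^{-1}\hat a_n=o(\sqrt{n^{-1}\log n})$. Condition (A2) then gives $\sum|f(x_i)|^2<\infty$. So (\ref{WA}) yields $W_n(A)=O(\log\log n)$, and (\ref{final}) yields (\ref{rates}). $\Box$

\bigskip
{\it Proof of Theorem \ref{th1}.} Invertibility is part of Lemma \ref{alg}, and (\ref{rates}) follows from Lemmas \ref{rare} and \ref{consist}. Since $M(x_n)\to0$, (\ref{G}) and Lemma \ref{coarse}(c) give $G_n/\log n\to w_*\Sigma$. By (\ref{compare}), $X_n/\log n\to w_*\Gamma$. As $w_n\to w_*$ and $M(x_n)=Ax_n+o(|x_n|)$, this proves (\ref{cost}). $\Box$

\bigskip
{\it Proof of Theorem \ref{th2}.} Let bars denote weighted means over $i\le n$. The normal equations give $\bar y=\hat a_n+\hat A_n\bar x$, so $\hat A_n(x_{n+1}-\bar x)=-\bar y$. Since $\bar y=A\bar x+\bar f+\bar\varepsilon$,
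$$Ax_{n+1}=-\bar\varepsilon-\bar f-(\hat A_n-A)(x_{n+1}-\bar x).$$
By (\ref{rates}), the last term is $O(\log\log n/\sqrt{n\log n})$. By (A2) and (\ref{rates}), $\bar f=O(n^{-1/2-\alpha/4})$. Since $w$ is Lipschitz, $N_n=w_*n+O(\sqrt{n\log\log n})$. Also (T1) and (\ref{cost}) give
\begin{equation}\label{unweight}
\sum_{i\le n}(w_i-w_*)\varepsilon_i=O(\log n).
\end{equation}
With (T5), these bounds show that $\bar\varepsilon=n^{-1}\sum_{i\le n}\varepsilon_i+O(n^{-1}\log n)$. This proves (\ref{repr}).

To prove (\ref{gauss}) we embed the martingale and control its clock by the almost sure rate already obtained, as in Zhang (2011). We may assume $u\ne0$. Let $\xi_i=-(w_i/w_*)u\T A^{-1}\varepsilon_i$. By (A3), $\E_{i-1}\xi_i^2=u\T\Gamma u+O(|x_i|^\alpha)$. By (\ref{rates}) and (T5), there are a Brownian motion $\tilde B$ and a number $\gamma\in(0,1)$ such that
$$\sum_{i\le n}\xi_i=\tilde B(\tau_n),\qquad\tau_n=nu\T\Gamma u+O(n^{1-\gamma}).$$
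Up to time $O(n)$, the increments of a Brownian motion over intervals of length $O(n^{1-\gamma})$ are a.s.\ $O(\sqrt{n^{1-\gamma}\log n})$; see Cs\"org\H o and R\'ev\'esz (1981, Theorem 1.2.1). Put $B(t)=\tilde B(tu\T\Gamma u)/\sqrt{u\T\Gamma u}$. Then (\ref{gauss}) follows from (\ref{repr}) and (\ref{unweight}). $\Box$

\bigskip
{\it Proof of Theorem \ref{th3}.} Conditions (A1) and (A2) hold with $L=A$. Since $f=0$, (\ref{misfit}) holds trivially. Lemmas \ref{local} and \ref{rare} are therefore not needed. The remaining arguments, including the proofs of Corollaries \ref{cor1}--\ref{cor3}, use only (A1)--(A3), the hyperplane condition and (\ref{misfit}). $\Box$

\end{document}
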